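\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\E{\mathbb E}
\def\eps{\varepsilon}

\title[Shannon weights of ergodic sources]{Which sequences are the Shannon weights\\ of an ergodic source?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Shannon weight $m_\mu(n)$ of a source $\mu$, also called its block entropy, is the entropy of its first $n$ symbols. Akhavi, Cesaratto, Paccaut, Rotondo and Vall\'ee asked for sources with prescribed weights, and obtained the orders $\Theta(n^\beta(\log n)^\delta)$ for a range of exponents.

\noindent We solve this inverse problem for stationary ergodic sources over a denumerable alphabet. An unbounded sequence $f$ with $f(0)=0$ equals, for every $n$, the weight sequence of such a source if and only if it is nondecreasing, concave, and the series $\sum f(n)/(n\log^2n)$ diverges. The source can always be taken weakly mixing. When $f$ grows linearly, it can be taken mixing, over a finite alphabet. When $f(n)=o(n)$, there is a weakly mixing \emph{binary} source whose weights are $f(n)+o(1)$.

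\noindent The constructions use a reversible register with infinitely many delay lines, random couplings between the two ends of a word, and mixtures of periodic orbits.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

{\sl The inverse problem for weights.}
A source emits symbols $X_1,X_2,\ldots$, and its Shannon weight $m_\mu(n)$ is the entropy of $(X_1,\ldots,X_n)$. The entropy rate only records the linear part of this sequence, and says nothing more when it vanishes. The central question of Akhavi, Cesaratto, Paccaut, Rotondo and Vall\'ee \cite{ACPRV} is to exhibit sources with given weights $m_\mu(n)=o(n)$. With interval maps that have an indifferent fixed point, they reach the orders $\Theta(n^\beta(\log n)^\delta)$ for $0<\beta<1$, and some orders with $\beta=1$. They refer to a companion work on variable length chains for the other boundary exponents. This leaves the general question:

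\smallskip
\centerline{\sl Which sequences are Shannon weights, and how precisely can they be prescribed?}

\medskip
{\sl The class of sources.}
Without any assumption the question is empty: independent bits with varying biases realize every sequence with increments in $[0,\log2]$. We work with the standard class of information theory and ergodic theory, the stationary ergodic sources. Their weights are the sequences $H(\alpha\vee T^{-1}\alpha\vee\cdots\vee T^{-n+1}\alpha)$, for an ergodic transformation $T$ and a partition $\alpha$ of finite entropy. This class differs from that of \cite{ACPRV}, where the initial measure has a smooth density and is not invariant. Our sources are defined symbolically, and we do not claim that they come from smooth maps.

\medskip
{\sl Two constraints.}
Stationarity forces the weights to be nondecreasing and concave. Ergodicity brings a second constraint, discovered by Blume \cite{Bl}: unless the source is periodic, the series $\sum m_\mu(n)/(n\log^2n)$ diverges. For instance, no ergodic source has weights of order $\sqrt{\log n}$.

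\medskip
{\sl The three main results.}
Theorem \ref{th1} shows that there is no other constraint. Every sequence that satisfies these two conditions is \emph{exactly} the weight sequence of a weakly mixing source over a denumerable alphabet. No regularity is assumed. The other two results concern finite alphabets. Theorem \ref{th2} treats positive entropy, again with exact equality, and with mixing sources. Theorem \ref{th3} treats binary sources of zero entropy, and realizes every allowed sequence with an additive error that tends to $0$.

\medskip
{\sl Methods.}
A concave sequence is a linear term plus a positive combination of the sequences $n\mapsto\min(n,k)$. Each of these is the weight sequence of a random word of length $k$ repeated forever. Sources built from such pieces are far from ergodic, and the difficulty is to obtain ergodicity \emph{without changing the weights}. For Theorem \ref{th1}, the pieces circulate in delay lines and exchange their contents through a bijection, which creates no information. Blume's condition turns out to be what makes these exchanges numerous enough. For Theorem \ref{th2}, the probabilities of words are fixed one length at a time, with random signs. For Theorem \ref{th3}, periodic orbits are merged into longer ones, and the information created by each merging is charged to a part of the target sequence.

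\medskip
{\sl Related works.}
The closest work is Blume's \cite{Bl}; see also the account in \cite{Fa}. He proves that $\limsup m_\mu(n)/\phi(\log_2 n)=\infty$ for an aperiodic binary source, whenever $\phi$ is increasing and $\int_1^\infty\phi(x)x^{-2}dx<\infty$. He also shows that the weights can exceed any given sublinear sequence. The necessity of our series condition is a form of his theorem. We claim no novelty for it, nor for the sharpness of this integral test in the sense of upper bounds. What is new here is the realization of each individual sequence.

Particular growth laws were known. D\k{e}bowski builds ergodic sources for which $2m_\mu(n)-m_\mu(2n)$ grows like $n^\beta$ \cite{De1}, and sources with weights $\Theta(n^\beta)$ \cite{De2}. Other examples come from the study of excess entropy \cite{CF,TC} and of entropy dimension \cite{FP,AP}. Infinite products of independent chains appear in \cite{De1}, and mixtures of periodic orbits in \cite{TC}. For Gaussian processes and differential entropy, the inverse problem is solved by the free choice of partial autocorrelations \cite{Ra}, as noted in \cite{De1}. Section \ref{sec5} may be seen as a discrete counterpart of this choice.

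In combinatorics on words, the parallel problem concerns the number of factors of length $n$. Cassaigne \cite{Ca} realizes many intermediate growths. Greenfeld, Moreira and Zelmanov \cite{GMZ} characterize the possible ones up to linear changes of scale. The tools that we borrow (feedback shift registers, random coding, markers) are classical.

\medskip
{\sl Plan of the paper.}
Section \ref{sec2} fixes the notation and Section \ref{sec3} states the three main results. They are proven in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}. Section \ref{sec7} returns to the sequences of \cite{ACPRV}, and shows that weak mixing cannot in general be replaced by mixing.

\section{Stationary sources, Shannon weights, curvature}\label{sec2}

Section \ref{s21} recalls the basic objects, and Section \ref{s22} describes the sequences that are candidates for being weights.

\subsection{Sources and their weights}\label{s21}
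Let $\Sigma$ be a finite or denumerable alphabet and $T$ the shift on $\Sigma^{\mathbb N}$. From now on, a \emph{source} is a $T$-invariant probability $\mu$ on $\Sigma^{\mathbb N}$ whose first symbol has finite entropy. We write $[w]$ for the set of infinite words with prefix $w$, and $\mu(w)=\mu([w])$. The factor $x_i\cdots x_j$ of a word $x$ is written $x_i^j$. The \emph{Shannon weights} are
$$m_\mu(n)=\sum_{w\in\Sigma^n}\eta(\mu(w)),\qquad \eta(x)=-x\log x .$$
The source is \emph{weakly mixing} if every $F\in L^2(\mu)$ that satisfies $F\circ T=\lambda F$ for some $\lambda$ is constant. It is \emph{mixing} if $\mu([u]\cap T^{-t}[v])\to\mu(u)\mu(v)$ for all words $u,v$. Mixing implies weak mixing, which implies ergodicity.

\smallskip
The function $\eta$ is subadditive on $[0,1]$, and satisfies $\eta'\ge-1$ and $\eta(x)\le\sqrt x$. Hence, for $0\le x\le y\le1$,
\begin{equation}\label{eta}
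-\eta(y-x)\le\eta(x)-\eta(y)\le y-x,\qquad|\eta(x)-\eta(y)|\le\sqrt{y-x}.
\end{equation}
We let $\chi(x)=\eta(x)+\eta(1-x)$, so that $\chi(x)\le\eta(x)+x$. The relative entropy of two probability vectors satisfies Pinsker's inequality ${\rm KL}(p\|q)\ge\frac12\|p-q\|_1^2$.

\subsection{Admissible sequences}\label{s22}

\begin{definition}
A sequence $(f(n))_{n\ge0}$ is \emph{admissible} if it is nondecreasing and concave, with $f(0)=0$. Its \emph{slope}, its \emph{curvature} and the tails of its curvature are
$$h=\lim_{n\to\infty}\frac{f(n)}n,\qquad c_k=2f(k)-f(k-1)-f(k+1)\ge0\quad(k\ge1),\qquad t_n=\sum_{k>n}c_k .$$
It satisfies \emph{Condition} $({\mathcal D})$ if
$$\sum_{n\ge2}\frac{f(n)}{n\log^2n}=\infty .$$
\end{definition}

Condition $({\mathcal D})$ implies that $f$ is unbounded. Since $f(n+1)-f(n)=h+t_n$, one has
\begin{equation}\label{dec}
f(n)=hn+\sum_{k\ge1}c_k\min(n,k),\qquad h+\sum_{k\ge1}c_k=f(1).
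\end{equation}
By the chain rule and stationarity, the weights of a source form an admissible sequence, whose curvature is a conditional mutual information:
\begin{equation}\label{cmi}
2m_\mu(k)-m_\mu(k-1)-m_\mu(k+1)=I(X_1;X_{k+1}\mid X_2,\ldots,X_k).
\end{equation}

\begin{lemma}\label{series}
An admissible sequence of slope $0$ satisfies $({\mathcal D})$ if and only if
\begin{equation}\label{Dc}
\sum_{k\ge1}\frac{k\,c_k}{\log(k+1)}=\infty .
\end{equation}
\end{lemma}

\begin{proof}
Insert \eqref{dec} in the series, exchange the sums, and use
$$\sum_{n\ge2}\frac{\min(n,k)}{n\log^2n}=\sum_{2\le n\le k}\frac1{\log^2n}+k\sum_{n>k}\frac1{n\log^2n}=\Theta\Big(\frac k{\log(k+1)}\Big).$$
\end{proof}

\section{Statement of the three main results}\label{sec3}

\subsection{The first main result: the exact characterization}
An ergodic source with bounded weights is carried by a single periodic orbit (Proposition \ref{blume}). The first theorem describes the weights of all the other ergodic sources.

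\begin{theorem}\label{th1}{\rm[All the weight sequences]}
For an unbounded sequence $(f(n))_{n\ge0}$, the three assertions are equivalent:
\begin{itemize}
\item[$(a)$] some ergodic source satisfies $m_\mu(n)=f(n)$ for every $n$;
\item[$(b)$] some weakly mixing source satisfies $m_\mu(n)=f(n)$ for every $n$;
\item[$(c)$] the sequence $f$ is admissible and satisfies $({\mathcal D})$.
\end{itemize}
\end{theorem}

\subsection{The second main result: finite alphabets and positive entropy}

\begin{theorem}\label{th2}{\rm[Exact weights over a finite alphabet]}
Consider an admissible sequence $f$ of slope $h>0$.
\begin{itemize}
\item[$(A)$] For every integer $b$ with $\log b>h$, there is a mixing source over $b$ symbols with $m_\mu(n)=f(n)$ for all large enough $n$.
\item[$(B)$] There is a mixing source over some finite alphabet with $m_\mu(n)=f(n)$ for every $n$.
\end{itemize}
\end{theorem}

Equivalently, Item $(B)$ says that every nonincreasing sequence with a positive limit is the sequence $H(X_n\mid X_1,\ldots,X_{n-1})$ of a mixing source over a finite alphabet.

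\subsection{The third main result: binary sources of zero entropy}

\begin{theorem}\label{th3}{\rm[Binary sources with prescribed weights]}
For an unbounded admissible sequence $f$ of slope $0$, the three assertions are equivalent:
\begin{itemize}
\item[$(a)$] some ergodic source satisfies $m_\mu(n)=\Theta(f(n))$;
\item[$(b)$] some weakly mixing binary source satisfies $m_\mu(n)=f(n)+o(1)$;
\item[$(c)$] the sequence $f$ satisfies $({\mathcal D})$.
\end{itemize}
\end{theorem}

\section{Delay lines. Proof of the first main result}\label{sec4}

Section \ref{s41} proves that $({\mathcal D})$ is necessary. Sections \ref{s42} and \ref{s43} build a source with given weights of slope $0$, and Section \ref{s44} proves that it is weakly mixing.

\subsection{Slow weights force periodicity}\label{s41}
The results of this subsection are essentially due to Blume \cite{Bl}. We include proofs because we need the series form and denumerable alphabets. A finite word $w$ has period $p\ge1$ if $w_i=w_{i+p}$ whenever both symbols exist.

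\begin{lemma}\label{period}
For $2\le q\le n$, the probability that the prefix of length $n$ has no period smaller than $q$ is at most $m_\mu(n)/\log q$.
\end{lemma}

\begin{proof}
If $w\in\Sigma^n$ has no such period, the sets $T^{-i}[w]$, for $0\le i<q$, are disjoint. Then $\mu(w)\le1/q$, and thus $\eta(\mu(w))\ge\mu(w)\log q$.
\end{proof}

\begin{proposition}\label{blume}
If the weights of an ergodic source do not satisfy $({\mathcal D})$, the source is carried by one periodic orbit, and its weights are bounded.
\end{proposition}

\begin{proof}
Let $n_j=2^{2^j}$. The sum of $1/(n\log^2n)$ over $n_j\le n<n_{j+1}$ is at least $1/(2\log n_j)$, so that $\sum_jm_\mu(n_j)/\log n_j<\infty$. Apply Lemma \ref{period} with $n=n_j$ and $q=n_{j-2}=n_j^{1/4}$. By the Borel--Cantelli lemma, for almost every $x$ there is $J$ such that, for all $j\ge J$, the word $x_1^{n_j}$ has a period $p_j<n_{j-2}$.

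We show by induction on $j\ge J$ that $p=p_J$ is a period of $x_1^{n_j}$. Assume this for $j$. Let $i+p\le n_{j+1}$, and let $i'\in[1,p_{j+1}]$ be congruent to $i$ modulo $p_{j+1}$. As $i'+p\le n_j$, one has $x_i=x_{i'}=x_{i'+p}=x_{i+p}$, which is the claim for $j+1$.

Thus almost every word is periodic. There are countably many periodic orbits, and, by ergodicity, one of them has full measure.
\end{proof}

\subsection{The alphabets and the gate}\label{s42}
Until the end of Section \ref{s44}, the sequence $f$ is admissible, of slope $0$, and satisfies \eqref{Dc}.

\smallskip
{\sl Parents.}
Fix $k_0\ge1$ such that $c_k\le\log2$ for $k>k_0$. Cut the integers $k>k_0$ into consecutive finite intervals $I_1,I_2,\ldots$, each contributing at least $1$ to the series \eqref{Dc}. For $k\in I_r$, let $\pi(k)$ be the $r$-th term of the sequence $1;\,1,2;\,1,2,3;\ldots$ Then $\pi(k)\le r<k$. Moreover, for every $j\ge1$, the series \eqref{Dc} restricted to $\pi^{-1}(j)$ diverges.

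\smallskip
{\sl Alphabets.}
We define, by induction on $k$, a finite set $A_k$ with a probability $p_k$ of entropy $c_k$. For $k\le k_0$, any choice will do. For $k>k_0$, the set $A_k$ is made of an \emph{empty} symbol $*$ and of one symbol $\langle a\rangle$ for each $a\in A_{\pi(k)}$. We put
$$p_k(*)=1-\eps_k,\qquad p_k(\langle a\rangle)=\eps_k\,p_{\pi(k)}(a),$$
where $\eps_k$ is the solution in $[0,1/2]$ of $\chi(\eps_k)+\eps_kc_{\pi(k)}=c_k$.

\begin{lemma}\label{many}
One has $\sum_k\eps_k<\infty$, and $\sum_{\pi(k)=j}k\,\eps_k=\infty$ for every $j\ge1$.
\end{lemma}

\begin{proof}
First, $\eps_k\le\chi(\eps_k)\le c_k$. Second, the inequality $\eps\log(y/\eps)\le y$, with $y=k^{-3}$, gives $\eta(\eps_k)\le3\eps_k\log k+k^{-3}$. Hence
$$c_k\le\eps_k\,(3\log k+1+f(1))+k^{-3},$$
and the divergence follows from the choice of $\pi$.
\end{proof}

{\sl The gate.}
For $K\ge k_0$, let $\Sigma_K$ be the finite set of sequences $y\in\prod_kA_k$ with $y_k=*$ for all $k>K$. The alphabet of our source is the denumerable set $\Sigma=\bigcup_K\Sigma_K$. By Lemma \ref{many}, it carries the product probability $p=\bigotimes_kp_k$.

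For $k>k_0$, define an involution $s_k$ of $\Sigma$ as follows. If $y_k=*$, it leaves $y$ unchanged. Otherwise, it only changes the coordinates $k$ and $\pi(k)$, by the exchange
$$(y_k,y_{\pi(k)})=(\langle a\rangle,a')\ \longmapsto\ (\langle a'\rangle,a).$$
It preserves $p$, since $p_k(\langle a\rangle)\,p_{\pi(k)}(a')$ is symmetric in $(a,a')$. The \emph{gate} $G$ applies $s_{k_0+1},s_{k_0+2},\ldots$ in this order. The set $\Sigma_K$ is preserved by $s_k$ for $k\le K$, and fixed pointwise by $s_k$ for $k>K$. So $G$ equals $s_K\circ\cdots\circ s_{k_0+1}$ on $\Sigma_K$, and $G$ is a bijection of $\Sigma$ that preserves $p$.

\subsection{The register and its weights}\label{s43}
For each $k\ge1$, the register has a \emph{line} made of $k$ \emph{cells} $(k,i)$, with $0\le i<k$. A state $x$ gives a value $x_{k,i}\in A_k$ to each cell. Under the probability $P$, these values are independent, and $x_{k,i}$ has law $p_k$. The \emph{output} is $Y(x)=(x_{k,0})_{k\ge1}$, which almost surely belongs to $\Sigma$. One step $U$ of the register moves every line forward and feeds the output back through the gate:
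$$(Ux)_{k,i}=x_{k,i+1}\quad(i<k-1),\qquad(Ux)_{k,k-1}=G(Y(x))_k .$$
Thus $U$ applies $G$ to the cells of index $0$, and then rotates each line. It is invertible and preserves $P$. Let $\mu$ be the law of the stationary sequence $Y_t=Y\circ U^t$, $t\ge0$.

\begin{proposition}\label{exact}
The equality $m_\mu(n)=f(n)$ holds for every $n$.
\end{proposition}

\begin{proof}
The $k$-th coordinate of $Y_t$ is $x_{k,t}$ if $t<k$, and $G(Y_{t-k})_k$ if $t\ge k$. The first relation shows that $(Y_0,\ldots,Y_{n-1})$ determines the values $x_{k,i}$ with $i<\min(n,k)$. Conversely, the two relations show, by induction on $t$, that these values determine $Y_t$ for $t<n$. They are independent, so that their joint entropy is $\sum_kc_k\min(n,k)=f(n)$.
\end{proof}

\subsection{Weak mixing}\label{s44}
The idea is as follows. An eigenfunction hardly notices whether one cell of a suitable long line is empty. But such a cell can overwrite a cell of its parent line. So the eigenfunction cannot depend on the parent line.

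\begin{proposition}\label{wm}
Every eigenfunction of $U$ is constant. In particular, $\mu$ is weakly mixing.
\end{proposition}

\begin{proof}
Let $F\circ U=\lambda F$, with $|\lambda|=1$. As $|F|$ is invariant, we may replace $F$ by $F\,{\bf1}_{|F|\le M}$ and assume that $F$ is bounded. Write $x[k,i\leftarrow a]$ for the state obtained from $x$ by giving the value $a$ to the cell $(k,i)$. For $j\ge1$, and for $k>k_0$ with $\eps_k>0$, put
\begin{align*}
R_{j,i}&=\E\,\big|F(x[j,i\leftarrow a])-F(x)\big|&&(a\text{ of law }p_j),\\
D_{k,i}&=\E\,\big|F(x[k,i\leftarrow\langle a\rangle])-F(x[k,i\leftarrow*])\big|&&(a\text{ of law }p_{\pi(k)}).
\end{align*}
Here $x$ has law $P$ and $a$ is independent of $x$. The three modified states have laws $P$, $P(\cdot\mid x_{k,i}\ne*)$ and $P(\cdot\mid x_{k,i}=*)$. The relation $F\circ U=\lambda F$ thus holds almost surely at each of them.

\smallskip
{\sl Step 1. The position in the line is irrelevant.}
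For $i\ge1$ and any value $a$, one has $U(x[k,i\leftarrow a])=(Ux)[k,i-1\leftarrow a]$. As $U$ preserves $P$ and $|\lambda|=1$, the numbers $R_{j,i}$ and $D_{k,i}$ do not depend on $i$. We denote them by $R_j$ and $D_k$.

\smallskip
{\sl Step 2. For every $j$ and $\delta>0$, there are arbitrarily large $k\in\pi^{-1}(j)$ with $\eps_k>0$ and $D_k\le4\delta$.}
Choose a function $F_0$ of finitely many cells such that $\Delta=|F-F_0|$ satisfies $\|\Delta\|_2\le\delta$. Lemma \ref{many} provides a finite set $B$ of arbitrarily large integers $k\in\pi^{-1}(j)$, with $\eps_k>0$, such that $F_0$ does not depend on the lines $k\in B$ and
$$\Lambda=\sum_{k\in B}k\,\eps_k\ge1 .$$
For $k\in B$ and $i<k$, the function $F_0$ takes the same value at the two states that define $D_{k,i}$. Since $\eps_k\le1/2$, this gives
$$\eps_kD_k\le\E\big[\Delta\,{\bf1}_{x_{k,i}\ne*}\big]+2\eps_k\,\E[\Delta].$$
The number $Z$ of nonempty cells in the lines $k\in B$ satisfies $\E[Z^2]\le\Lambda^2+\Lambda\le2\Lambda^2$. Summing over the cells of these lines, we obtain
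$$\sum_{k\in B}k\,\eps_kD_k\le\E[\Delta Z]+2\Lambda\delta\le4\Lambda\delta .$$
Hence some $k\in B$ satisfies $D_k\le4\delta$.

\smallskip
{\sl Step 3. One has $R_j=0$ for every $j$.}
Let $\pi(k)=j$ and $\eps_k>0$, and let $a$ have law $p_j$. Define
$$x'=x[k,0\leftarrow\langle a\rangle],\qquad z=Ux,\qquad a'=z_{j,j-1},\qquad z'=z[j,j-1\leftarrow a].$$
The pairs $(z,a)$ and $(z',a')$ both have law $P\otimes p_j$. Let $E_k$ be the event that $x_{l,0}=*$ for all $l\ge k$.

On $E_k$, compare the action of the gate on $Y(x)$ and on $Y(x')$. The exchanges $s_l$ with $l<k$ do not involve the coordinate $k$, and act in the same way on both. Then $s_k$ does nothing to the first, whereas it exchanges $a$ and $a'$ in the second. The later exchanges do nothing. Hence, on $E_k$,
$$x_{k,0}=*,\qquad z'_{k,k-1}=*,\qquad Ux'=z'[k,k-1\leftarrow\langle a'\rangle].$$
Since $|F(z)-F(Ux')|=|F(x)-F(x')|$, we deduce that, on $E_k$,
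\begin{align*}
|F(z)-F(z')|\le{}&\big|F(x[k,0\leftarrow*])-F(x[k,0\leftarrow\langle a\rangle])\big|\\
&+\big|F(z'[k,k-1\leftarrow\langle a'\rangle])-F(z'[k,k-1\leftarrow*])\big|.
\end{align*}
Each term on the right has expectation $D_k$. Therefore
$$R_j\le2D_k+2\|F\|_\infty\sum_{l\ge k}\eps_l ,$$
and Step 2 gives $R_j=0$.

\smallskip
{\sl Conclusion.}
The function $F$ is almost surely unchanged when one cell is resampled, and thus when finitely many cells are resampled. It is then measurable with respect to the tail $\sigma$-algebra of the cells. By Kolmogorov's zero-one law, it is constant.
\end{proof}

\subsection{End of the proof of Theorem \ref{th1}}
The implication $(b)\Rightarrow(a)$ is clear, and $(a)\Rightarrow(c)$ follows from Section \ref{s22} and Proposition \ref{blume}. For slope $0$, Propositions \ref{exact} and \ref{wm} give $(c)\Rightarrow(b)$. For positive slope, this implication follows from Theorem \ref{th2}$(B)$, which is proven independently in the next section.

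\section{Random couplings. Proof of the second main result}\label{sec5}

The alphabet is now $\{0,\ldots,b-1\}$, with $b\ge2$. For a word $w$, we denote by
$$\alpha_w(a)=\mu(aw)/\mu(w),\qquad\beta_w(a)=\mu(wa)/\mu(w)$$
the laws of the symbols that precede and follow $w$. Section \ref{s51} provides a starting point, Section \ref{s52} prescribes the curvature one length at a time, and Section \ref{s53} proves mixing.

\subsection{Sequences with a single bend}\label{s51}

\begin{lemma}\label{chain}
For $0<h\le\log b$, there is $\gamma=\gamma(h,b)\in\,]0,1/8]$ with the following property. For $h\le y\le x\le\log b$ and $k\ge1$, there is a mixing Markov source of order $k$, with weights $yn+(x-y)\min(n,k)$, for which all the numbers $\alpha_w(a)$ and $\beta_w(a)$ are at least $4\gamma$.
\end{lemma}

\begin{proof}
Choose $s\in\,]0,1/b]$ so that $p=(1-(b-1)s,s,\ldots,s)$ has entropy $x$. Consider the reversible chain that draws a new symbol from $p$ with probability $\lambda$, and otherwise repeats its current symbol. Its entropy rate varies continuously from $0$ to $x$ as $\lambda$ goes from $0$ to $1$. Choose $\lambda$ so that it equals $y$.

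The function $u\mapsto\chi(u)+u\log b$ tends to $0$ at $0$, and it is at least $h$ at $u=\lambda$ and at $u=(b-1)s$. So $\lambda s$ has a positive lower bound $4\gamma$ that only depends on $(h,b)$. All marginal and transition probabilities are at least $\lambda s$.

Now interleave $k$ independent stationary copies of the chain, one on each residue class modulo $k$. This is a stationary Markov source of order $k$ with the stated weights and bounds. It is mixing because its transition probabilities are positive.
\end{proof}

\begin{proposition}\label{pos}
Let $f$ be admissible, of slope $h>0$, and let $n_0\ge1$ satisfy $f(n_0)\le n_0\log b$. With $\gamma=\gamma(h,b)$, assume that
\begin{equation}\label{n0}
t_{n_0}\le16\gamma^4,\qquad j(1-\gamma)^{\sqrt j}\le1/4\quad\text{for all }j\ge n_0 .
\end{equation}
Then some mixing source over $b$ symbols has weights $nf(n_0)/n_0$ for $n\le n_0$, and $f(n)$ for $n\ge n_0$.
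\end{proposition}

The proof occupies the next two subsections.

\subsection{Prescribing the curvature}\label{s52}
We take the probabilities of words of length at most $n_0+1$ from Lemma \ref{chain}, with $k=n_0$, $x=f(n_0)/n_0$ and $y=f(n_0+1)-f(n_0)$. The weights are then correct up to length $n_0+1$.

Let $n>n_0$. Assume that stationary probabilities are defined on words of length at most $n$, with correct weights, and that $\alpha_w(a),\beta_w(a)\ge\gamma$ for $|w|<n$. These numbers are then also at most $1-\gamma$. \emph{Step $n$} defines the probabilities of words of length $n+1$.

Call a word $w$ of length $n-1$ \emph{free} if all the numbers $\alpha_w(a),\beta_w(a)$ are at least $2\gamma$, and $w$ does not contain $\lceil\sqrt{n-1}\,\rceil$ consecutive zeroes.

\begin{lemma}
The total probability $g$ of the free words is at least $1/2$.
\end{lemma}

\begin{proof}
Let $w'$ be the suffix of $w$ of length $n_0$. One has
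$$\sum_{|w|=n-1}\mu(w)\,{\rm KL}(\beta_w\|\beta_{w'})=\big(f(n_0+1)-f(n_0)\big)-\big(f(n)-f(n-1)\big)\le t_{n_0}.$$
If some $\beta_w(a)$ is less than $2\gamma$, then $\|\beta_w-\beta_{w'}\|_1\ge4\gamma$, because $\beta_{w'}(a)\ge4\gamma$. The relative entropy is then at least $8\gamma^2$. Such words thus have total probability at most $t_{n_0}/(8\gamma^2)\le2\gamma^2\le1/8$. The same holds for $\alpha_w$, with prefixes in place of suffixes. By \eqref{n0}, the long run of zeroes occurs with probability at most $1/4$.
\end{proof}

Let $\sigma(0)=1$, $\sigma(1)=-1$, and $\sigma(a)=0$ for the other symbols. For $|w|=n-1$, we set
\begin{equation}\label{step}
\mu(awa')=\mu(w)\,\big(\alpha_w(a)\beta_w(a')+\xi_w\,\sigma(a)\sigma(a')\big).
\end{equation}
Here $\xi_w=0$ if $w$ is not free, and $|\xi_w|\le2\gamma^2$ if $w$ is free. Summing \eqref{step} over $a$ or over $a'$ gives back the probabilities of length $n$, so that stationarity is kept. The ratio
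$$r_w(a,a')=1+\frac{\xi_w\,\sigma(a)\sigma(a')}{\alpha_w(a)\beta_w(a')}=\frac{\beta_{aw}(a')}{\beta_w(a')}=\frac{\alpha_{wa'}(a)}{\alpha_w(a)}$$
is at least $1/2$ for a free word, and equals $1$ otherwise. So the lower bound $\gamma$ is kept too.

It remains to choose $\xi_w$ for a free word. Let $J_w(\xi_w)$ be the mutual information of the law between parentheses in \eqref{step}. The function $J_w$ is continuous and strictly convex on $[-2\gamma^2,2\gamma^2]$, with minimum $J_w(0)=0$. By Pinsker's inequality and \eqref{n0},
$$J_w(\pm2\gamma^2)\ge32\gamma^4\ge c_n/g .$$
There are thus unique values $\xi_w^-\le0\le\xi_w^+$ in this interval where $J_w$ equals $c_n/g$. We choose $\xi_w$ \emph{at random} in $\{\xi_w^-,\xi_w^+\}$. Conditionally on the previous steps, these choices are independent for distinct words, and each $\xi_w$ has mean zero.

Whatever the outcome, \eqref{cmi} shows that the curvature of the weights at $n$ equals $c_n$. Hence $m_\mu(n+1)=f(n+1)$, and the induction goes on. We obtain a random source $\mu$ which always has the required weights.

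\subsection{The random source is almost surely mixing}\label{s53}
For $q\ge n_0$, let ${\mathcal F}_q$ be the $\sigma$-algebra generated by the choices up to step $q$. Let $\mu_q$ be the Markov source of order $q$ that agrees with $\mu$ on words of length $q+1$. It is ${\mathcal F}_q$-measurable. Fix two words $u,v$, and put
$$\kappa(t)=\mu([u]\cap T^{-t}[v])-\mu(u)\mu(v).$$
Let $\kappa_q(t)$ be the same quantity for $\mu_q$. We take $t$ large, and
$$q=\lceil(\log t)^{3/2}\rceil,\qquad\ell=\lceil\sqrt q\,\rceil,\qquad N=t+|v|,$$
so that $\ell\ge n_0$ and $q\ge|u|,|v|$.

\smallskip
{\sl Step 1. The source $\mu_q$ forgets its past after $0^\ell$.}
Let $w$ contain $0^\ell$. We claim that, under $\mu_q$, the next symbol has the same law after $aw$ as after $w$. If $|w|\ge q$, this is the Markov property. Otherwise $n_0\le|w|<q$ and $w$ is not free, so that $r_w=1$.

Run two independent copies of $\mu_q$ after two prefixes of length $|u|$. In each successive block of $\ell$ positions, both emit $0^\ell$ with conditional probability at least $\gamma^{2\ell}$. From then on, their futures have the same law and can be made equal. As $\gamma^{2\ell}=t^{-o(1)}$, we obtain for large $t$
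\begin{equation}\label{doeblin}
|\kappa_q(t)|\le(1-\gamma^{2\ell})^{\lfloor(t-|u|)/\ell\rfloor}\le e^{-\sqrt t}.
\end{equation}

{\sl Step 2. The later steps cancel on average.}
For a word $x$ of length $N$ and $n>q$, one has
$$\mu_n(x)=\mu_{n-1}(x)\prod_{1\le i\le N-n}r_{w_i}(x_i,x_{i+n}),\qquad w_i=x_{i+1}^{i+n-1}.$$
Call a pair $(x,x')$ of words of length $N$ \emph{simple} if no word of length $q$ occurs twice in it, within one word or across the two. For a simple pair, the words $w_i$ that come from $x$ and $x'$ are all distinct. Given ${\mathcal F}_{n-1}$, the corresponding factors are then independent, with mean $1$. Since $\mu_n(x)=\mu(x)$ for $n\ge N$, this yields
$$\E\big[\mu(x)\mu(x')\mid{\mathcal F}_q\big]=\mu_q(x)\mu_q(x')\qquad\text{for every simple pair.}$$

The other pairs have total mass at most $2N^2(1-\gamma)^q$, under $\mu\otimes\mu$ as well as under $\mu_q\otimes\mu_q$. Indeed, emit $x$ and then $x'$, symbol by symbol, and fix two starting positions. If the factors at these positions coincide, each of the $q$ symbols of the later one equals a specified earlier symbol. Each of these events has conditional probability at most $1-\gamma$.

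\smallskip
{\sl Step 3. The second moment.}
Write $\kappa(t)=\sum_{|x|=N}\mu(x)\varphi(x)$, where $\varphi={\bf1}_{[u]\cap T^{-t}[v]}-\mu(u)\mu(v)$. The function $\varphi$ is ${\mathcal F}_q$-measurable and $|\varphi|\le1$. The same sum with $\mu_q$ in place of $\mu$ equals $\kappa_q(t)$. Expanding the squares and using Step 2, we obtain
$$\E\big[\kappa(t)^2\mid{\mathcal F}_q\big]\le\kappa_q(t)^2+4N^2(1-\gamma)^q .$$
With \eqref{doeblin} and the choice of $q$, the series $\sum_t\E[\kappa(t)^2]$ converges. So $\kappa(t)\to0$ almost surely, simultaneously for the countably many pairs $(u,v)$. This proves Proposition \ref{pos}. \qed

\subsection{End of the proof of Theorem \ref{th2}}
Item $(A)$. When $h<\log b$, every large $n_0$ satisfies the hypotheses of Proposition \ref{pos}.

\smallskip
Item $(B)$. Fix $b$ with $\log b\ge f(1)$. For an integer $K$, write $f=f_0+f_1+\cdots+f_K$, with
$$f_0(n)=\frac{hn}2+\sum_{k>K}c_k\min(n,k),\qquad f_k(n)=\frac{hn}{2K}+c_k\min(n,k)\quad(1\le k\le K).$$
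The constant $\gamma(h/2,b)$ does not depend on $K$. So, for large $K$, Proposition \ref{pos} applies to $f_0$ with $n_0=K$. As $f_0$ is linear on $[0,K]$, it realizes $f_0$ for every $n$. Lemma \ref{chain} realizes each of the other $f_k$. The direct product of these $K+1$ mixing sources is mixing, has a finite alphabet, and has weights $f$. \qed

\section{Periodic orbits. Proof of the third main result}\label{sec6}

In Theorem \ref{th3}, the implication $(b)\Rightarrow(a)$ is clear, and $(a)\Rightarrow(c)$ follows from Proposition \ref{blume}. This section proves $(c)\Rightarrow(b)$. Section \ref{s61} creates weights with random periodic orbits, Section \ref{s62} merges orbits at a controlled cost, and Section \ref{s63} alternates the two operations.

\smallskip
The alphabet is $\{0,1\}$. A measure is \emph{cyclic} if it is $T$-invariant, has finite support, and has mass $|\nu|\in\,]0,1]$. Its support is a union of periodic orbits. We put $m_\nu=|\nu|\,m_{\nu/|\nu|}$. This sequence is eventually constant, and we denote its final value by $m_\nu(\infty)$. If $|\nu|+|\rho|\le1$, the usual bounds on the entropy of a mixture give, for every $n$,
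\begin{equation}\label{mix}
0\le m_{\nu+\rho}(n)-m_\nu(n)-m_\rho(n)\le|\rho|\log(e/|\rho|).
\end{equation}
We also let $\|\nu-\nu'\|_L=\sum_{|w|=L}|\nu(w)-\nu'(w)|$, which is nondecreasing in $L$.

\subsection{Creating weights with random orbits}\label{s61}

\begin{proposition}\label{create}
Let $(d_k)_{k\ge1}$ be nonnegative with finite support, and let $\tau\in\,]0,1]$ satisfy $\tau\ge2\sum d_k$. There is a cyclic measure $\rho$ of mass $\tau$ such that
$$\Big|m_\rho(n)-\sum_kd_k\min(n,k)\Big|\le14\,\tau\qquad\text{for every }n.$$
\end{proposition}

\begin{proof}
By homogeneity, we may assume that $\tau=1$. The numbers $a_k=d_k/\log2$ have sum at most $1$. Let $L_k=\lfloor a_k2^k\rfloor$ if $a_k2^k\ge2k$, and $L_k=0$ otherwise. Put
$$a'_k=L_k2^{-k},\qquad\Phi(n)=\log2\,\sum_ka'_k\min(n,k).$$
Since $0\le a_k-a'_k\le2k2^{-k}$, the sequence $\Phi$ differs from the target by at most $12\log2<9$.

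For each $k$ with $L_k>0$, draw independently a uniform binary word of length $L_k$, and repeat it periodically. Let $x^{k,i}$, for $i$ modulo $L_k$, be the shifts of this infinite word. Define
$$\rho=\sum_{k,i}2^{-k}\,\delta_{x^{k,i}}+\Big(1-\sum_ka'_k\Big)\delta_{0^\infty}.$$

{\sl Upper bound.}
Let $Q$ be the average of $\rho$, of $\delta_{0^\infty}$ and of the fair coin measure. The prefix of length $n$ of $x^{k,i}$ has $Q$-probability at least $2^{-\min(n,k)}/3$, and $Q(0^n)\ge1/3$. By Gibbs' inequality,
$$m_\rho(n)\le-\sum_{|w|=n}\rho(w)\log Q(w)\le\Phi(n)+\log3 .$$

{\sl Lower bound.}
For $x=x^{k,i}$, let $M_{k,i}=\max_{0\le j\le k}2^j\rho(x_1^j)$. Then $\rho(x_1^n)\le M_{k,i}\,2^{-\min(n,k)}$, so that
\begin{equation}\label{low}
m_\rho(n)\ge\Phi(n)-\sum_{k,i}2^{-k}\log M_{k,i}\qquad\text{for every }n.
\end{equation}
Fix $(k,i)$ and write $\rho=\rho'+\rho''$. Here $\rho''$ gathers the $2k-1$ terms $(k,i')$ with $i'$ at cyclic distance less than $k$ from $i$. Let $M'$ and $M''$ be the corresponding maxima.

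The word $x_1^k$ is uniform, and independent of the values of $\rho'$ on words of length at most $k$. Given these values, $2^j\rho'(x_1^j)$ is a nonnegative martingale that starts from $|\rho'|\le1$. Doob's inequality gives $\Pr[M'\ge s]\le1/s$, and thus $\E[\sqrt{M'}]\le2$.

For a term of $\rho''$ with $i'\ne i$, and $j\le k$, the prefixes of length $j$ of $x^{k,i}$ and $x^{k,i'}$ agree with probability $2^{-j}$, because $L_k\ge2k$. Hence
$$\E[M'']\le\sum_{j=0}^k2^{j-k}\big(1+2k\,2^{-j}\big)\le2+2k(k+1)2^{-k}\le5 .$$
As $\log M_{k,i}\le\sqrt{M_{k,i}}\le\sqrt{M'}+\sqrt{M''}$, the sum in \eqref{low} has expectation at most $2+\sqrt5<5$. This sum does not depend on $n$. Some outcome thus satisfies $|m_\rho(n)-\Phi(n)|\le5$ for every $n$.
\end{proof}

\subsection{Merging orbits}\label{s62}
This is where the divergence of the series is used.

\begin{proposition}\label{merge}
Consider a cyclic probability $\nu$, a real $\eps>0$, an integer $L\ge1$, and a nonnegative sequence $(d_k)$ with $\sum kd_k/\log(k+1)=\infty$. There exist a cyclic probability $\nu'$, an integer $K\ge1$, and a finitely supported sequence $(d'_k)$ with $0\le d'_k\le d_k$, such that:
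\begin{itemize}
\item[$(a)$] $\big|m_{\nu'}(n)-m_\nu(n)-\sum_kd'_k\min(n,k)\big|\le\eps$ for every $n$;
\item[$(b)$] $\|\nu'-\nu\|_L\le\eps$;
\item[$(c)$] $\frac1K\sum_{0\le j<K}\big|\nu'([w]\cap T^{-j}[w])-\nu(w)^2\big|\le\eps$ for every word $w$ with $|w|\le L$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $S$ be the support of $\nu$, and let $E=m_\nu(\infty)$ be the entropy of $\nu$ as a law on $S$. Fix an integer $R>2/\eps$, and a real $\theta\in\,]0,1/5]$ with $2\sqrt{3\theta}\le\eps/2$. The last parameter $N$ tends to infinity. Each $o(1)$ below refers to $N\to\infty$, and is uniform in $n$.

\smallskip
{\sl Step 1. A law for the block length.}
Start from the terms $kd_k/\log(k+1)$. In each dyadic interval $[2^j,2^{j+1}[$ where their sum exceeds $1$, divide them by this sum. Then replace by $0$ each term that is smaller than $k^{-2}$. The series still diverges, and its terms are at most $1$. Keep a finite segment that begins at $N$ and has its sum in $[1/\theta,1+1/\theta]$, and normalize it. For $N\ge1+1/\theta$, we obtain a probability vector $(\delta_k)$, with finite support in $[N,\infty[$, such that
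\begin{equation}\label{delta}
\delta_k\le\frac{\theta\,k\,d_k}{\log(k+1)},\qquad\sum_{2^j\le k<2^{j+1}}\delta_k\le\theta,\qquad\delta_k=0\ \text{ or }\ \delta_k\ge k^{-3}.
\end{equation}

{\sl Step 2. The new orbits.}
Let $r\ge2$ be at least the period of every word of $S$. Encode injectively each pair $(k,s)$, where $s=(s_0,\ldots,s_{R-1})\in S^R$, by a word ${\rm code}(k,s)\in\{01,11\}^\star$. We ask that its length only depends on $k$ and is $O(\log k)$. The \emph{label} of $(k,s)$ is the word
$$10^r1\cdot{\rm code}(k,s)\cdot10^{r+1}1,$$
of length $\ell_k=O(\log k)$. The \emph{block} $B(k,s)$ is the word of length $k$ made of this label, followed by the first $k-\ell_k$ symbols of $s_0$. We take $N$ so large that $k-\ell_k>r+1$ for $k\ge N$.

Let $\varrho$ be the cyclic shift on $S^R$. A \emph{state} is a triple $\omega=(k,s,t)$, with $\delta_k>0$ and $0\le t<k$. It has probability $\delta_k\,\nu^{\otimes R}(s)/k$, and it emits the periodic word
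$$x(\omega)=T^t\big(B(k,s)\,B(k,\varrho s)\,B(k,\varrho^2s)\cdots\big).$$
The shift corresponds to a permutation of the states: it increases $t$ by one, except that $(k,s,k-1)$ goes to $(k,\varrho s,0)$. This permutation preserves their probabilities. So the law $\nu'$ of $x(\omega)$ is a cyclic probability.

Labels begin and end with a one. Between two labels, a maximal run of zeroes has length less than $r$, unless it comes from $0^\infty$, in which case its length exceeds $r+1$. Hence the words $10^r1$ and $10^{r+1}1$ only occur at the beginning and at the end of a label, respectively.

\smallskip
{\sl Step 3. The weights of $\nu'$.}
Let $n\ge1$. The prefix of length $n$ of $x(\omega)$ is called \emph{clean} if it meets no label, \emph{full} if it contains a whole label, and \emph{cut} otherwise. This type only depends on $(k,t)$. Given $k$, the prefix is clean with probability $\max(0,1-(n+\ell_k-1)/k)$. It is cut with probability at most $2\ell_k/k$, since one of its ends then lies in a label. So it is full with probability $\min(n/k,1)+O(\ell_k/k)$. Put
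$$u(n)=1-\sum_k\delta_k\min(n/k,1),\qquad g_k=\log(k/\delta_k)+RE\le4\log k+RE .$$

A full prefix contains $10^r1$, and a clean one does not. The prefix and the indicator of the event ``cut'' thus determine the type. This event has probability $o(1)$. So, up to $o(1)$, the weight $m_{\nu'}(n)$ is the entropy of the pair (prefix, type). This entropy is a sum of three parts, one for each type.

\begin{itemize}
\item[--] Given $(k,t)$, a clean prefix is a factor of $s_0$ at a fixed position, and it has law $\nu$. If $u'=u(n)+o(1)$ is the probability of being clean, the clean part is $\eta(u')+u'm_\nu(n)$.
\item[--] A full prefix determines the state. Indeed, it shows a label and its position, which give the state at that later time, and states evolve by a permutation. For given $(k,t)$, one has $\sum_s\eta(\delta_k\nu^{\otimes R}(s)/k)=\delta_kg_k/k$. The full part is thus $\sum_k\delta_kg_k\Pr[\text{full}\mid k]$.
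\item[--] By subadditivity of $\eta$, the cut part lies between $0$ and $\sum_k\delta_kg_k\Pr[\text{cut}\mid k]$.
\end{itemize}

One has $\sup_{k}g_k\ell_k/k=o(1)$ on the support of $(\delta_k)$. Moreover $(1-u(n))(E-m_\nu(n))=o(1)$, because $1-u(n)\le n/N$ and $m_\nu(n)=E$ from some fixed $n$ on. With \eqref{eta}, we conclude that
\begin{equation}\label{three}
m_{\nu'}(n)-m_\nu(n)=\eta(u(n))+\sum_k\delta_k\,(g_k-E)\min(n/k,1)+o(1).
\end{equation}

{\sl Step 4. Proof of Item $(a)$.}
The term $\eta(u(n))$ is not small, but it can be absorbed in the sum. Let $v_j=\sum_{k>j}\delta_k$ and $\zeta_k=\eta(v_k)-\eta(v_{k-1})$. Consider a random integer $J\ge n$ with $\Pr[J\ge k]=\min(n/k,1)$. Since $\eta(v_0)=0$, one has
$$u(n)=\E[v_J],\qquad\sum_k\zeta_k\min(n/k,1)=\E[\eta(v_J)].$$
Moreover $v_J\le v_n$, and the second condition of \eqref{delta} gives
$$\E[v_n-v_J]=\sum_{k>n}\delta_k\frac nk\le\theta\Big(1+1+\frac12+\frac14+\cdots\Big)=3\theta .$$
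By \eqref{eta} and Jensen's inequality, both $\eta(\E[v_J])$ and $\E[\eta(v_J)]$ are within $\sqrt{3\theta}$ of $\eta(v_n)$. They thus differ by at most $\eps/2$. For large $N$, Equation \eqref{three} then gives Item $(a)$, with
$$k\,d'_k=\delta_k(g_k-E)+\zeta_k\quad(\delta_k>0),\qquad d'_k=0\quad(\delta_k=0).$$
Finally, \eqref{eta} gives $-\eta(\delta_k)\le\zeta_k\le\delta_k$. With \eqref{delta}, we obtain for large $N$
$$0\le\delta_k\log k\le k\,d'_k\le5\,\delta_k\log k\le k\,d_k .$$

{\sl Step 5. Proof of Items $(b)$ and $(c)$.}
The prefix of length $L$ is clean with probability $1-o(1)$, and it then has law $\nu$. This gives Item $(b)$.

Consider now the two factors of length $L$ that begin at positions $1$ and $j+1$, and condition on $(k,t)$. Suppose that both are clean and lie in blocks whose ranks differ modulo $R$. Then they come from distinct coordinates of $s$, and they are independent with law $\nu$. The $j$-th term of Item $(c)$ is thus at most the probability that this supposition fails. Given $(k,t)$, the set of $j$ for which the two ranks agree modulo $R$ has density $1/R$. The Ces\`aro limit of the failure probability is then at most $1/R+o(1)<\eps$. Item $(c)$ follows for large $K$.
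\end{proof}

\subsection{End of the proof of Theorem \ref{th3}}\label{s63}
Let $f$ be admissible, of slope $0$, and satisfy \eqref{Dc}. We build increasing integers $N_r$ and $L_r$, with $4t_{N_r}\le4^{-r-1}$, and cyclic measures $\nu_r$ of mass $1-4t_{N_r}$. We follow the errors
$$e_r=m_{\nu_r}-f_r,\qquad\text{where}\quad f_r(n)=\sum_{k\le N_r}c_k\min(n,k).$$
Each sequence $e_r$ is eventually constant, with final value $e_r(\infty)$. We start with a large $N_0$, with $L_0=1$, and with $\nu_0$ carried by $0^\infty$.

\smallskip
{\sl One round.}
Apply Proposition \ref{merge} to $\nu_r/|\nu_r|$, with $\eps=2^{-r}$ and $L=L_r$. Take $d_k=c_k/2$ for $k>N_r$, and $d_k=0$ otherwise. This gives a measure $\nu'_r$, an integer $K_r$ and a sequence $(d'_k)$. Put $L_{r+1}=L_r+K_r$.

Since $\sum kc_k=\infty$, we can choose $N_{r+1}$ beyond the support of $(d'_k)$ such that
$$4t_{N_{r+1}}\le4^{-r-2},\qquad B_r:=\sum_{N_r<k\le N_{r+1}}k\,c_k>2\,|e_r(\infty)|.$$
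The factor $\lambda_r=1-e_r(\infty)/B_r$ lies in $[1/2,3/2]$. Its role is to cancel the error inherited from the previous rounds. For $N_r<k\le N_{r+1}$, the numbers $\lambda_rc_k-|\nu_r|\,d'_k$ are nonnegative, and their sum is at most half of
$$\tau_r=4(t_{N_r}-t_{N_{r+1}})\le4^{-r-1}.$$
Proposition \ref{create}, applied to these numbers, gives a cyclic measure $\rho_r$ of mass $\tau_r$. We set
$$\nu_{r+1}=|\nu_r|\,\nu'_r+\rho_r ,$$
which has the required mass.

\smallskip
{\sl The limit source.}
Item $(b)$ of Proposition \ref{merge} gives $\|\nu_{r+1}-\nu_r\|_{L_r}=O(2^{-r})$. So $\nu_r$ converges on every word to a binary source $\mu$, and $\|\mu-\nu_r\|_{L_r}=O(2^{-r})$. The measures $\nu_{r+1}$ and $\nu'_r$ differ by $O(2^{-r})$ in total variation, and so do $\nu_r$ and $\nu_r/|\nu_r|$. Hence
\begin{equation}\label{close}
\big\|\mu-\nu_r/|\nu_r|\big\|_{L_r}=O(2^{-r}),\qquad\|\mu-\nu'_r\|_{L_{r+1}}=O(2^{-r}).
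\end{equation}

{\sl Its weights.}
By \eqref{mix} and the two propositions, one has, uniformly in $n$,
$$m_{\nu_{r+1}}=m_{\nu_r}+\lambda_r(f_{r+1}-f_r)+O(2^{-r}),$$
that is,
$$e_{r+1}=e_r-e_r(\infty)\,\frac{f_{r+1}-f_r}{B_r}+O(2^{-r}).$$
The fraction lies in $[0,1]$, and equals $1$ for large $n$. This first gives $e_{r+1}(\infty)=O(2^{-r})$, and then $\sup_n|e_{r+1}(n)-e_r(n)|=O(2^{-r})$. So $e_r$ converges \emph{uniformly} in $n$. Its limit is $m_\mu-f$, because the alphabet is finite. The limits in $n$ and $r$ can thus be exchanged, and
$$\lim_{n\to\infty}\big(m_\mu(n)-f(n)\big)=\lim_{r\to\infty}e_r(\infty)=0 .$$

{\sl Weak mixing.}
Fix a word $w$, and let $\varphi={\bf1}_{[w]}-\mu(w)$. Item $(c)$ of Proposition \ref{merge}, together with \eqref{close}, gives in $L^2(\mu)$
$$W_r:=\frac1{K_r}\sum_{0\le j<K_r}\big|\langle\varphi,\varphi\circ T^j\rangle\big|\longrightarrow0\qquad(r\to\infty).$$
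Let $F\circ T=\lambda F$, with $|\lambda|=1$. Then $\langle\varphi,F\rangle=\langle\bar\lambda^j\varphi\circ T^j,F\rangle$ for every $j$. Averaging over $j<K_r$, we obtain
$$|\langle\varphi,F\rangle|^2\le\|F\|_2^2\,\Big\|\frac1{K_r}\sum_{0\le j<K_r}\bar\lambda^j\,\varphi\circ T^j\Big\|_2^2\le2\,\|F\|_2^2\,W_r .$$
So $F-\int F\,d\mu$ is orthogonal to every cylinder, and $F$ is constant. This ends the proof of Theorem \ref{th3}. \qed

\section{Some instances, and remarks on the results}\label{sec7}

\subsection{Return to the sequences $n^\beta(\log n)^\delta$}
Consider an unbounded sequence $g(n)=o(n)$ that is nondecreasing and concave for large $n$. The ratio $g(n)/n$ is eventually positive and tends to $0$. So there are arbitrarily large $N$ with $g(N+1)-g(N)\le g(N)/N$. Replacing $g$ by a linear function on $[0,N]$ then gives an admissible sequence. Theorems \ref{th1} and \ref{th3} thus have the following consequence.

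\begin{corollary}
Let $C>0$, and assume that $g(n)=Cn^\beta(\log n)^\delta$ is unbounded and $o(n)$.
\begin{itemize}
\item[$(i)$] If $\beta=0$ and $\delta<1$, no ergodic source has weights $\Theta(g(n))$.
\item[$(ii)$] In all the other cases, some weakly mixing source has weights exactly equal to $g(n)$ for all large $n$, and some weakly mixing binary source has weights $g(n)+o(1)$.
\end{itemize}
\end{corollary}

Item $(ii)$ contains all the orders realized by the interval maps of \cite{ACPRV}, including the order $n/\log n$ of the Farey source. Beyond this family, $n/\log\log n$ and $\log n/\log\log n$ are realized in the same two senses, whereas the order $\log n/(\log\log n)^2$ is impossible.

\subsection{Weak mixing cannot be replaced by mixing}

\begin{proposition}
There is an admissible sequence $f$, which satisfies $({\mathcal D})$, such that no mixing source has weights $\Theta(f(n))$.
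\end{proposition}

\begin{proof}
Take slope $0$, with $c_k=(\log k)/k$ for $k$ in an increasing sequence $(k_j)$, and $c_k=0$ otherwise. Then \eqref{Dc} holds. If $(k_j)$ grows fast enough, then $\sum c_k<\infty$ and, at $n=\lfloor\sqrt{k_{j+1}}\rfloor$,
$$f(n)\le1+\sum_{i\le j}\log k_i=o(\log\log n).$$
Consider a source with weights $\Theta(f(n))$, and apply Lemma \ref{period} to these values of $n$, with $q=\lfloor\sqrt{\log n}\rfloor$. With probability tending to $1$, the prefix of length $n$ has a period less than $q$. Since $q!<n$, one then has $X_1=X_{1+q!}$. For a mixing source, the probability of this equality would tend to $\sum_a\mu(a)^2$. This limit is less than $1$, because the weights are not zero.
\end{proof}

\subsection{Two final remarks}
$(a)$ The source of Section \ref{sec4} is explicit enough for the generating functions of \cite{ACPRV} to be computed. The proof of Proposition \ref{exact} shows that, for real $s\ge1$,
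$$\sum_{w\in\Sigma^n}\mu(w)^s=\prod_{k\ge1}\Big(\sum_{a\in A_k}p_k(a)^s\Big)^{\min(n,k)}.$$

$(b)$ One case is not settled exactly. At zero entropy, Theorem \ref{th1} uses an infinite alphabet, and Theorem \ref{th3} leaves an error $o(1)$. We do not know whether this error can always be removed, for large $n$, over a finite alphabet.

\begin{thebibliography}{99}

\bibitem{AP} J. Aaronson and K. K. Park, \emph{Predictability, entropy and information of infinite transformations}, Fund. Math. 206 (2009), 1--21.

\bibitem{ACPRV} A. Akhavi, E. Cesaratto, F. Paccaut, P. Rotondo and B. Vall\'ee, \emph{Shannon weights for binary dynamical recurrent sources of zero entropy}, arXiv:2504.03538 (2025).

\bibitem{Bl} F. Blume, \emph{Possible rates of entropy convergence}, Ergodic Theory Dynam. Systems 17 (1997), 45--70.

\bibitem{Ca} J. Cassaigne, \emph{Constructing infinite words of intermediate complexity}, Developments in Language Theory 2002, Lecture Notes in Comput. Sci. 2450, 173--184.

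\bibitem{CF} J. P. Crutchfield and D. P. Feldman, \emph{Regularities unseen, randomness observed: levels of entropy convergence}, Chaos 13 (2003), 25--54.

\bibitem{De1} \L. D\k{e}bowski, \emph{Mixing, ergodic, and nonergodic processes with rapidly growing information between blocks}, IEEE Trans. Inform. Theory 58 (2012); arXiv:1103.3952.

\bibitem{De2} \L. D\k{e}bowski, \emph{Regular Hilberg processes: an example of processes with a vanishing entropy rate}, IEEE Trans. Inform. Theory 63 (2017); arXiv:1508.06158.

\bibitem{Fa} F. Falniowski, \emph{Possible generalized entropy convergence rates}, arXiv:1309.6246 (2013).

\bibitem{FP} S. Ferenczi and K. K. Park, \emph{Entropy dimensions and a class of constructive examples}, Discrete Contin. Dyn. Syst. 17 (2007), 133--141.

\bibitem{GMZ} B. Greenfeld, C. G. Moreira and E. Zelmanov, \emph{On the complexity of subshifts and infinite words}, arXiv:2408.03403 (2024).

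\bibitem{Ra} F. L. Ramsey, \emph{Characterization of the partial autocorrelation function}, Ann. Statist. 2 (1974), 1296--1301.

\bibitem{TC} N. F. Travers and J. P. Crutchfield, \emph{Infinite excess entropy processes with countable-state generators}, Entropy 16 (2014), 1396--1413.

\end{thebibliography}

\end{document}
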